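\documentclass[a4paper,prd,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\Res}{\mathcal R}
\newcommand{\Gs}{G_{1(2)}}
\newcommand{\Gm}{G_{12}}

\begin{document}

\title{Jet production in (un)polarized $pp$ collisions:\\ analytical results to all orders in the jet radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study single-inclusive jet production in unpolarized and longitudinally polarized $pp$ collisions at next-to-leading order. The partonic cross sections are known analytically for narrow jets, where powers of the jet radius $R$ are dropped. We remove this approximation for the $k_t$-type algorithms. In every partonic channel the missing terms form a power series in $R^2$, free of logarithms of $R$. Its coefficients consist of rational functions and threshold distributions, and we give generating formulas for them. We prove that the series converges in Mellin space for all $R<\pi/2$. We obtain the $R^2$ term in closed form, also for cone algorithms. Near partonic threshold it contains two enhanced contributions of opposite sign, which largely drop out of the partonic spin asymmetries.
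\end{abstract}

\maketitle

\section{Introduction}

Inclusive jet spectra are among the main probes of gluons in the proton. At RHIC, their double-helicity asymmetry constrains the polarized gluon distribution~\cite{star,dssv}. At the LHC they have been measured for jet radii from $R=0.1$ to $R=1.2$~\cite{cms}.

For general $R$, the cross section is computed by numerical phase-space integration. This has been done at next-to-leading order (NLO) for unpolarized~\cite{eks} and polarized~\cite{polmc} beams, and at next-to-next-to-leading order (NNLO) for unpolarized ones~\cite{nnlo}. Analytical partonic cross sections, which are valuable for global fits and for resummation, rely on the narrow jet approximation (NJA). There one keeps only the terms ${\cal A}\log R+{\cal B}$. They were derived for cone jets in Refs.~\cite{furman,aversa,jsv}, for $k_t$-type algorithms by Mukherjee and Vogelsang~\cite{mv}, and for a further algorithm in Ref.~\cite{kmv}.

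The NJA has since become the basis for resumming logarithms of $R$~\cite{ddss,krv,lmz}, by now matched to NNLO~\cite{generet}, and for threshold resummation~\cite{dfhmrv,lmr}. These developments, and the most recent analytical NLO work~\cite{feynfacet}, concern the leading power in $R$. Power corrections, where included, are taken from numerical codes. Series in $R^2$ are known for soft emission from color dipoles~\cite{dms}. A small-angle expansion beyond leading power has also been carried out for a different observable, the energy correlator in gluon scattering~\cite{crz}. To our knowledge, even the $R^2$ term of the full NLO jet cross section has not been obtained analytically.

In this paper we derive the NLO cross section for $k_t$-type algorithms to all orders in $R$, for all partonic channels, with and without polarization. We show that the expansion converges in moment space for $R<\pi/2$, and we give its $R^2$ term in closed form.

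Two known ideas enter. First, the change of the cross section with $R$ involves only tree-level three-parton final states~\cite{soyez,ddss}. Second, five-parton amplitudes are simple in complex angular coordinates~\cite{nair,mp}. We use the latter at fixed jet momentum and fixed initial momenta. For a jet made of one parton, every angle-dependent invariant is then the squared modulus of an elementary holomorphic function over a common denominator, and the angular integration can be done at any order in $R$.

Section~\ref{tech} contains the derivation. In Sec.~\ref{pheno} we examine the new terms near threshold and work out the gluon channel. We conclude in Sec.~\ref{sum}.

\section{Technical Details}\label{tech}

\subsection{Jet definitions and kinematics}

The $k_t$-type algorithms~\cite{kt} use the distances $d_{jk}=\min(d_{jB},d_{kB})R_{jk}^2/R^2$. Here $d_{jB}$ is a fixed power of the transverse momentum $k_j$ of particle $j$, and $R_{jk}$ is the separation in rapidity and azimuth. Particles are merged by adding their four-momenta. We label a jet by its transverse momentum $p_T$ and its rapidity $y$, counted positive along the incoming parton $a$. The renormalization and factorization scales may depend on $p_T$ and $y$. Cone algorithms and the use of pseudorapidity are treated in Sec.~\ref{cone}.

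We write $\bar x\equiv1-x$ for any fraction $x$. The partonic cross sections are defined by
\begin{equation}\label{fact}
\frac{d^2\sigma}{dp_T^2\,dy}=\frac1{p_T^2}\sum_{a,b}\int_0^1\!dz\int_0^1\!d\nu\;x_af_a(x_a)\,x_bf_b(x_b)\,\frac{d\hat\sigma_{ab}}{dz\,d\nu},\qquad
x_a=\frac{p_Te^{y}}{\sqrt S\,z\nu},\quad x_b=\frac{p_Te^{-y}}{\sqrt S\,z\bar\nu}.
\end{equation}
In the variables $v,w$ of Ref.~\cite{mv}, $z=1-v+vw$ and $\nu=vw/z$; see also~\cite{dfhmrv}. We abbreviate
\begin{equation}
\tau=2\nu-1,\qquad \chi=\nu\bar\nu=\tfrac14(1-\tau^2),
\end{equation}
so that $s=x_ax_bS=p_T^2/(z^2\chi)$. At leading order (LO), $s\,d\hat\sigma/dz\,d\nu=\pi\alpha_s^2\sum_cB_c(\nu)\,\delta(1-z)$, where $c$ is the parton that makes the jet. The same formulas hold for $\Delta\sigma=(\sigma^{++}-\sigma^{+-})/2$, with polarized distributions and cross sections.

We will show that at NLO
\begin{align}
s\frac{d\hat\sigma}{dz\,d\nu}&=\left[s\frac{d\hat\sigma}{dz\,d\nu}\right]_{\rm NJA}+\frac{\alpha_s^3}{4}\sum_{n=1}^\infty\frac{R^{2n}}{n}\,\C_n(z,\nu),\label{main}\\
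\C_n&=\sum_{k=0}^nD_{nk}(\nu)\,\partial_z^k\delta(1-z)-\frac{\Gamma_n(\nu)}{(1-z)_+}-T_n(z,\nu).\label{Cn}
\end{align}
The functions $D_{nk}$, $\Gamma_n$ and $T_n$ are polynomials in $\nu,1/\chi,z,1/z$ with rational coefficients. The distribution $\partial_z^k\delta(1-z)$ maps a function $f$ to $(-1)^kf^{(k)}(1)$. From Ref.~\cite{mv} we take only the first term of Eq.~(\ref{main}). It is the expression ${\cal A}\log R+{\cal B}$ whose difference from the NLO cross section vanishes as $R\to0$.

\subsection{Dependence of the NLO cross section on $R$}

Two-parton final states do not depend on $R$ for $R<\pi/2$. In a three-parton final state, at most one pair can then have $R_{jk}<R$. Otherwise all three transverse momenta would lie in an open half-plane and could not sum to zero. Every $k_t$-type algorithm merges exactly this pair.

We call the pair $1,2$ and the recoiling parton $3$, and define
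\begin{equation}
\xi_j=y_j+i\phi_j,\qquad \omega=\xi_2-\xi_1\equiv\eta+i\phi\equiv\rho\,e^{i\psi},\qquad u=\frac{k_1}{k_1+k_2}.
\end{equation}
Angular brackets will denote the average over $\psi$.

Let each jet be counted with a weight $\Phi$ that depends on its $p_T$ and $y$ and vanishes at small $p_T$. Merging the pair changes the weight of the event by
\[
\big[u\,\Phi(p_1+p_2)-\Phi(p_1)\big]+\big[\bar u\,\Phi(p_1+p_2)-\Phi(p_2)\big].
\]
We sum over all \emph{ordered} triples of final-state flavors, which requires a factor $1/3!$. The three choices of the pair and the two brackets cancel this factor. Hence
\begin{align}
\frac{\partial\sigma[\Phi]}{\partial\log R^2}&=\sum_{\rm flavors}\int d\sigma_3\;R^2\delta(\rho^2-R^2)\,\big[u\,\Phi(p_1+p_2)-\Phi(p_1)\big],\label{deriv}\\
d\sigma_3&=\frac{\alpha_s^3}{4\pi^2}\,x_af_a\,x_bf_b\,\frac{\M}{s^3}\;d^2k_1\,d^2k_2\,dy_1\,dy_2\,dy_3 .\label{ps}
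\end{align}
Here $g_s^6\M/s$ is the averaged squared matrix element, without symmetry factors.

The two terms of Eq.~(\ref{deriv}) correspond to $d\hat\sigma_{jk}$ and $d\hat\sigma_{j(k)}$ of Refs.~\cite{aversa,jsv,mv}. At fixed $\rho>0$ their only singularity is at $k_2\to0$, and it cancels between them. We can therefore work in four dimensions, and no prescription for $\gamma_5$ is needed.

\subsection{Matrix elements}\label{me}

We use the known five-parton tree amplitudes~\cite{berends,mp}. Let $s_{ij}=2p_i\cdot p_j/s\ge0$, with physical momenta, so that $s_{ab}=1$. Let $[ij]_k=s_{ij}/(s_{ik}s_{jk})$ and $V=N_c^2-1$. An incoming quark is labeled as an outgoing antiquark, and vice versa. In every crossing, $\M=\mathcal W/(4N_aN_b)$, where $N_{a,b}$ are the numbers of color states of the incoming partons and
\begin{align}
\mathcal W_{ggggg}&=4N_c^3V\sum_{i<j}\epsilon_{ij}s_{ij}^4\;\sum_{12\ \rm cycles}\frac1{s_{ij}s_{jk}s_{kl}s_{lm}s_{mi}},\label{5g}\\
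\mathcal W_{q\bar qggg}&=\frac{2V}{s_{q\bar q}}\sum_i s_{qi}s_{\bar qi}\big(\epsilon_{qi}s_{qi}^2+\epsilon_{\bar qi}s_{\bar qi}^2\big)\nonumber\\
&\quad\times\bigg\{\sum_{(ijk)}\bigg[\frac{N_c^2}{s_{qi}s_{ij}s_{jk}s_{k\bar q}}-\frac{[q\bar q]_k}{s_{qi}s_{ij}s_{j\bar q}}\bigg]+\frac{N_c^2+1}{N_c^2\,s_{q\bar q}}\prod_i[q\bar q]_i\bigg\},\label{2q}\\
\mathcal W_{q\bar qQ\bar Qg}&=\frac{2V}{N_c}\,\frac{h_s+h_u}{\pi_t}\,\big[(N_c^2-2)e_u+2e_s-e_t\big].\label{4q}
\end{align}
In Eq.~(\ref{5g}), a cycle and its reverse count once. In Eq.~(\ref{2q}), $i$ runs over the gluons and $(ijk)$ over their six orderings. In Eq.~(\ref{4q}), the labels $s,t,u$ denote the pairings $(qQ)(\bar q\bar Q)$, $(q\bar q)(Q\bar Q)$ and $(q\bar Q)(\bar qQ)$. For a pairing $(ij)(kl)$,
\[
h=\epsilon_{ij}s_{ij}^2+\epsilon_{kl}s_{kl}^2,\qquad \pi=s_{ij}s_{kl},\qquad e=[ij]_g+[kl]_g .
\]
For equal flavors one adds to Eq.~(\ref{4q}) the same expression with $t\leftrightarrow u$, and the interference term
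\begin{equation}\label{int}
-\frac{2V}{N_c^2}\,h_s\,\frac{\pi_s-\pi_t-\pi_u}{\pi_t\pi_u}\,\big[(N_c^2+1)e_s-e_t-e_u\big].
\end{equation}

In the spin-averaged case all $\epsilon_{ij}=1$. The term carrying $\epsilon_{ij}$ comes from the two configurations in which $i$ and $j$ have outgoing helicity opposite to that of the other three partons. The polarized cross section weights it by the product of the two incoming helicities. For $\Delta\sigma$, therefore, $\epsilon_{ij}=-1$ if exactly one of $i,j$ is incoming, and $\epsilon_{ij}=1$ otherwise.

Each $\M$ is thus a finite linear combination of monomials
\begin{equation}\label{mono}
m=\prod s_{ij}^{\,n_{ij}} .
\end{equation}
By inspection, all $n_{ij}\ge-1$, and the degree of $m$ in any final-state momentum is at least $-2$. Since Eq.~(\ref{deriv}) is linear in $\M$, it suffices to treat one such monomial. We define
\begin{align}
&p=n_{a1}+n_{b1}+n_{13},\qquad q=n_{a2}+n_{b2}+n_{23},\qquad r=2+n_{12}+n_{13}+n_{a2}+n_{b2}+n_{a3}+n_{b3},\nonumber\\
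&\beta=\nu^{\,n_{b1}+n_{b2}+n_{a3}}\;\bar\nu^{\,n_{a1}+n_{a2}+n_{b3}},\qquad m_0(z)=\beta\,z^p\bar z^{\,q}.\label{pq}
\end{align}
The degree condition reads $p+n_{12}\ge-2$ and $q+n_{12}\ge-2$.

\subsection{Calculation of $d\hat\sigma_{j(k)}$}

Here the jet is parton 1. We set $p_T=1$ and $\xi_1=0$. The light-cone components $p^0\pm p^3$ of the total momentum are $X_a=1/(z\nu)$ and $X_b=1/(z\bar\nu)$. Momentum conservation gives $p_3^2=(\bar z/z-k_2d)/(z\chi)$, with
\begin{equation}\label{d}
d=\nu(1-z\bar\nu)e^{\eta}+\bar\nu(1-z\nu)e^{-\eta}+2z\chi\cos\phi .
\end{equation}
Using $dy_3=dX_a\,dX_b\,\delta(p_3^2)$ and $dX_a\,dX_b=dz\,d\nu/(z^3\chi^2)$, we find
\begin{equation}\label{k2}
k_2=\frac{\bar z}{zd},\qquad k_2\,dk_2\,dy_3=\frac{\bar z}{z^3\chi\,d^2}\,dz\,d\nu .
\end{equation}
The second term of Eq.~(\ref{deriv}) therefore contributes $-(\alpha_s^3/4)\langle\Gs\rangle$ to the derivative of $s\,d\hat\sigma/dz\,d\nu$, where
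\begin{equation}\label{Gs}
\Gs=z\bar z\chi\,\rho^2\,m/d^2 .
\end{equation}

We now introduce the holomorphic functions
\begin{equation}
E_c(\omega)=\cosh\frac\omega2+c\sinh\frac\omega2,\qquad F(\omega)=2\sinh\frac\omega2 .
\end{equation}
Comparing coefficients of $e^{\pm\eta}$ and $\cos\phi$, one verifies that
\begin{equation}\label{dsq}
d=|E_\tau|^2+\bar z\chi\,|F|^2 ,
\end{equation}
and that the invariants are exactly
\begin{align}
s_{a1}&=z\bar\nu,& s_{a2}&=\bar z\bar\nu\,|E_{-1}|^2/d,& s_{a3}&=\nu\,|E_{1-2z\bar\nu}|^2/d,\nonumber\\
s_{b1}&=z\nu,& s_{b2}&=\bar z\nu\,|E_{1}|^2/d,& s_{b3}&=\bar\nu\,|E_{2z\nu-1}|^2/d,\label{invs}\\
s_{23}&=\bar z,& s_{12}&=z\bar z\chi\,|F|^2/d,& s_{13}&=z\,|E_\tau|^2/d.\nonumber
\end{align}
The last column follows from the first two, because each row sums to one.

We insert these into Eq.~(\ref{Gs}) and expand $d^{-r}$ with the help of Eq.~(\ref{dsq}):
\begin{align}
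\Gs&=m_0(z)\,(z\bar z\chi)^{1+n_{12}}\sum_{j\ge0}\binom{-r}{j}(\bar z\chi)^j\,|U_j(\omega)|^2,\nonumber\\
U_j&=\omega\,F^{\,n_{12}+j}\,E_{-1}^{\,n_{a2}}\,E_1^{\,n_{b2}}\,E_{1-2z\bar\nu}^{\,n_{a3}}\,E_{2z\nu-1}^{\,n_{b3}}\,E_\tau^{\,n_{13}-r-j}.\label{U}
\end{align}
Let $[\omega^n]U_j$ be the Taylor coefficients of $U_j$. They are real and vanish for $n<1+n_{12}+j$. Different powers of $\omega$ are orthogonal under the average over $\psi$. Hence $\langle\Gs\rangle=\sum_ng_n\rho^{2n}$, with
\begin{equation}\label{gn}
g_n=m_0(z)\,(z\bar z\chi)^{1+n_{12}}\sum_{j=0}^{n-1-n_{12}}\binom{-r}{j}(\bar z\chi)^j\,\big([\omega^n]U_j\big)^2 .
\end{equation}
This finite sum performs the integration at every order in $R$. By the degree condition, $z\bar z\,g_n/\beta$ is a polynomial in $z$ and $\nu$.

\subsection{Calculation of $d\hat\sigma_{jk}$}

Now the jet is $p_1+p_2$. We set its $p_T$ to one and its rapidity and azimuth to zero. Then $k_1=uK$ and $k_2=\bar uK$, and $K$ and the jet mass $M$ are given by
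\begin{equation}\label{K}
K^{-2}=u^2+\bar u^2+2u\bar u\cos\phi,\qquad M^2=K^2u\bar u\,|F|^2 .
\end{equation}
The directions of the two partons are
\begin{equation}\label{xi}
\xi_1=-\ell_{\bar u}(\eta)-\ell_{\bar u}(i\phi),\qquad \xi_2=\ell_u(\eta)+\ell_u(i\phi),
\end{equation}
where
\[
\ell_u(x)=\frac12\log\frac{\bar u+ue^x}{\bar u+ue^{-x}}=ux+\frac{u\bar u(1-2u)}6\,x^3+\dots
\]

Let $\mu_c=\sqrt{1+c^2M^2}$. Momentum conservation reads $X_{a,b}=\mu_1+e^{\pm y_3}$. Eliminating $y_3$ gives $1-\mu_1z+\chi M^2z^2=0$. The solution with positive energy is
\begin{equation}\label{zM}
z=z_M\equiv\frac2{\mu_1+\mu_\tau},\qquad y_3=\log\frac{\bar\nu}{\nu}+Y,\qquad e^{\pm Y}=\frac{\mu_\tau\mp\tau\mu_1}{1\mp\tau}.
\end{equation}
The same identity for $dy_3$ as before now gives $dy_3=\delta(z-z_M)\,dz\,d\nu/(z\chi\mu_\tau)$. The measure of the pair is
\[
d^2k_1\,d^2k_2\,dy_1\,dy_2=u\bar uK^4\,du\,d\eta\,d\phi\;d^2p_T\,dy .
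\]
The first term of Eq.~(\ref{deriv}) thus contributes $(\alpha_s^3/4)\int du\,u\,\langle\Gm\,\delta(z-z_M)\rangle$, with
\begin{equation}\label{Gm}
\Gm=u\bar u\chi\,\rho^2K^4z_M^3\,m/\mu_\tau .
\end{equation}
The monomial is evaluated with ($i=1,2$)
\begin{align}
s_{ai}&=z_M\bar\nu\,k_ie^{-y_i},& s_{a3}&=z_M\nu\,e^{-Y},& s_{i3}&=z_M^2k_i\,|E_\tau(\xi_i-Y)|^2,\nonumber\\
s_{bi}&=z_M\nu\,k_ie^{y_i},& s_{b3}&=z_M\bar\nu\,e^{Y},& s_{12}&=z_M^2\chi M^2 .\label{invm}
\end{align}

\subsection{The series in $R$ and its convergence}

To combine the two terms we impose the same cut $k_2/k_1>\kappa$ on both and let $\kappa\to0$. In the merged term the cut becomes $\bar u>\kappa$. By Eq.~(\ref{k2}), in the single-parton term it becomes $\bar z>\kappa|E_\tau|^2$. Both parametrizations tend to the same Born configuration, so the soft poles have the same residue:
\begin{equation}\label{res}
\Res\equiv\chi\rho^2\lim_{k_2\to0}k_2^2\,m=\lim_{u\to1}\bar u\,\Gm=\lim_{z\to1}\bar z\,\Gs .
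\end{equation}
The logarithms of $\kappa$ cancel and leave a term $\Res\log|E_\tau|^2$. For a test function $f(z)$ we obtain the exact relation
\begin{equation}\label{exact}
\frac{\partial}{\partial\log R^2}\int_0^1dz\,f(z)\,s\frac{d\hat\sigma}{dz\,d\nu}=\frac{\alpha_s^3}4\,I_f(R),
\end{equation}
where
\begin{equation}\label{If}
I_f(\rho)=\bigg\langle\int_0^1\!du\bigg[u\,\Gm f(z_M)-\frac{\Res f(1)}{\bar u}\bigg]-\int_0^1\!dz\bigg[\Gs f(z)-\frac{\Res f(1)}{\bar z}\bigg]+\Res f(1)\log|E_\tau|^2\bigg\rangle .
\end{equation}

The function $I_f$ is even in $\rho$, since $(\rho,\psi)$ and $(-\rho,\psi+\pi)$ describe the same point. We define $\int dz\,f\,\C_n$ as the coefficient of $\rho^{2n}$ in $I_f$. Integrating Eq.~(\ref{exact}) gives $\C_0\log R^2$, a constant, and the series in Eq.~(\ref{main}). The first two terms are the NJA, by its definition. The coefficients in Eq.~(\ref{Cn}) are
\begin{align}
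\Gamma_n&=\lim_{z\to1}\bar z\,g_n,\qquad T_n=g_n-\Gamma_n/\bar z,\label{GT}\\
D_{nk}&=[\rho^{2n}]\bigg\langle\int_0^1du\bigg[u\,\Gm\frac{(1-z_M)^k}{k!}-\delta_{k0}\frac{\Res}{\bar u}\bigg]+\delta_{k0}\,\Res\log|E_\tau|^2\bigg\rangle .\label{Dnk}
\end{align}
Only $k\le n$ occurs, because $1-z_M={\cal O}(\rho^2)$.

The Taylor coefficients in $\rho$ of $K$, $M^2$, $\mu_1$, $\mu_\tau$, $z_M$ and $\xi_i$ are polynomials in $u,\nu,\cos\psi,\sin\psi$. The same holds for $e^{\pm Y}$, whose numerator in Eq.~(\ref{zM}) vanishes at $\tau=\pm1$. Equation~(\ref{Dnk}) therefore involves only integrals of polynomials. This establishes the form claimed below Eq.~(\ref{Cn}).

We next prove convergence. Take $f(z)=z^N$ with ${\rm Re}\,N>0$. Let $\rho$ be complex with $|\rho|<\pi/2$, keeping $\psi$ real. Each squared modulus is continued as the product of a function and its image under $\phi\to-\phi$. The Cauchy--Schwarz inequality gives
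\begin{equation}\label{cs}
|{\rm Im}\,\eta|+|{\rm Re}\,\phi|\le|\rho|<\pi/2 .
\end{equation}
So $e^{\pm\eta}$ and $e^{\pm i\phi}$ have positive real parts. For all $u,z,\nu\in[0,1]$ we then have the following.

{\it (i)} The quantities $d$, $K^{-2}$ and $\mu_1^2/K^2=u^2+\bar u^2+2u\bar u\cosh\eta$ are convex combinations of $1$, $e^{\pm\eta}$ and $e^{\pm i\phi}$. They have positive real parts. Hence $K$ and $\mu_1$ are holomorphic and nonzero, and $|\arg\mu_1|<\pi/2$.

{\it (ii)} The quantity $\mu_\tau^2=1-\tau^2+\tau^2\mu_1^2$ lies on the segment from $1$ to $\mu_1^2$. So $\mu_\tau$ is nonzero, with argument between $0$ and $\arg\mu_1$. It follows that ${\rm Re}\,z_M>0$. Choosing the sign in Eq.~(\ref{zM}) for which $\mp\tau\ge0$, we also find $|{\rm Im}\,Y|<\pi/2$.

{\it (iii)} The argument of $\bar u+ue^x$ lies between $0$ and ${\rm Im}\,x$, so that $|{\rm Im}\,\ell_u(x)|\le|{\rm Im}\,x|$. With Eq.~(\ref{cs}) and {\it (ii)}, this gives $|{\rm Im}(\xi_i-Y)|<\pi$.

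{\it (iv)} For $|c|\le1$, $E_c(x)$ is a convex combination of $e^{\pm x/2}$, and has positive real part if $|{\rm Im}\,x|<\pi$. This covers every $E_c$ in Eqs.~(\ref{invs}) and~(\ref{invm}). Finally, $F(\omega)/\omega\ne0$ for $|\omega|<2\pi$.

Now $z\bar z\,\Gs/\beta$ and $u\bar u\,\Gm/\beta$ are products of integer powers of these nonvanishing functions, of exponentials, and of nonnegative powers of $z,\bar z,u,\bar u,\chi$. They are holomorphic in $\rho$ and smooth in $z$ or $u$. The same is true of $z_M^N$ and $\log|E_\tau|^2$. The subtracted integrals in Eq.~(\ref{If}) therefore converge uniformly on compact subsets of the disk, and $I_f$ is holomorphic for $|\rho|<\pi/2$.

Thus \emph{every moment of Eq.~(\ref{main}) with ${\rm Re}\,N>0$ converges to the exact NLO result for $R<\pi/2$}. For $R<R_*<\pi/2$, Cauchy's estimate and $\beta\le\chi^{-3}$ bound the error after $n$ terms by
\begin{equation}\label{err}
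\frac{\alpha_s^3\,c(N,R_*)}{\chi^3}\;\frac{(R/R_*)^{2n+2}}{1-R^2/R_*^2},
\end{equation}
with $c$ independent of $n$, $\nu$ and $R$. Convergence then also holds for the double moments with weight $(z\nu)^{N_1}(z\bar\nu)^{N_2}$, if ${\rm Re}\,N_{1,2}>2$. These are the quantities that multiply Mellin moments of the two parton distributions. For a test function that is merely smooth and vanishes near $z=0$, Eq.~(\ref{exact}) remains exact, and Taylor's theorem gives an error ${\cal O}(R^{2n+2})$.

\subsection{The $R^2$ term in closed form}

Only monomials with $n_{12}=-1$ or $n_{12}=0$ contribute at this order. We need the integrals
\[
b_{i,j}=\int_0^1du\,u^i\bar u^j=\frac{i!\,j!}{(i+j+1)!}\quad(j\ge0),\qquad b_{i,-1}\equiv\int_0^1du\,\frac{u^i-1}{\bar u}=-H_i,
\]
where $H_i$ is the harmonic number.

{\it (i) Monomials with $n_{12}=-1$.} In Eq.~(\ref{gn}) we have $[\omega]U_1=1$ and
\begin{equation}\label{L}
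[\omega]U_0\equiv L=-\frac\tau2-\nu\,n_{a2}+\bar\nu\,n_{b2}+\bar z\,(\bar\nu\,n_{a3}-\nu\,n_{b3}).
\end{equation}

For the merged term we expand $\log\Gm$. Since $\xi_1=-\bar u\omega+{\cal O}(\rho^3)$ and $\xi_2=u\omega+{\cal O}(\rho^3)$, the linear term is $(\bar u\lambda_1-u\lambda_2)\eta$, with
\begin{equation}\label{lam}
\lambda_i=n_{ai}-n_{bi}-\tau\,n_{i3}.
\end{equation}
At second order, with $\gamma=u\bar u\rho^2/4$, Eqs.~(\ref{K}) and~(\ref{zM}) give
\[
\langle\log K\rangle=\gamma,\qquad \log z_M=-(1+\tau^2)\gamma,\qquad \log\mu_\tau=2\tau^2\gamma,\qquad Y=-2\tau\gamma .
\]
The functions $\log|F/\omega|^2$, $\log|E_\tau(u\omega)|^2$ and $\log|E_\tau(-\bar u\omega)|^2$ are harmonic and average to zero. The averaged logarithms of the invariants therefore change by
\[
s_{ai},s_{bi}:\ -\tau^2\gamma,\qquad s_{a3}:\ -4\bar\nu^2\gamma,\qquad s_{b3}:\ -4\nu^2\gamma,\qquad s_{i3}:\ -\gamma .
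\]
The prefactor in Eq.~(\ref{Gm}), combined with $1/s_{12}$, equals $|\omega/F|^2K^2z_M/\mu_\tau$ and adds $(1-3\tau^2)\gamma$. The total is $\gamma\,\Theta$, with
\begin{equation}\label{Theta}
\Theta=1-\tau^2(3+n_{a1}+n_{b1}+n_{a2}+n_{b2})-4\bar\nu^2n_{a3}-4\nu^2n_{b3}-n_{13}-n_{23}.
\end{equation}
Since $\langle\eta^2\rangle=\rho^2/2$, the coefficient of $\rho^2$ in $\langle\Gm\,\delta(z-z_M)\rangle$ is
\begin{equation}\label{ghat}
\hat g_1=\frac{m_0(u)}4\Big\{\big[(\bar u\lambda_1-u\lambda_2)^2+u\bar u\,\Theta\big]\delta(1-z)+u\bar u(1+\tau^2)\,\partial_z\delta(1-z)\Big\}.
\end{equation}

The last term of Eq.~(\ref{Dnk}) is present only for $q=-1$, where it gives $\beta\tau L|_{z=1}=-\beta\tau\lambda_2/2$. Altogether,
\begin{align}
g_1&=m_0(z)\,\big(L^2-r\,\bar z\chi\big),\qquad\qquad D_{11}=\frac\beta4\,(1+\tau^2)\,b_{p+2,q+1},\nonumber\\
D_{10}&=\frac\beta4\Big[\lambda_1^2\,b_{p+1,q+2}+(\Theta-2\lambda_1\lambda_2)\,b_{p+2,q+1}+\lambda_2^2\,b_{p+3,q}-2\tau\lambda_2\,\delta_{q,-1}\Big].\label{rule1}
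\end{align}

{\it (ii) Monomials with $n_{12}=0$.} These are needed only at $\omega=0$. We have $\hat g_1=u\bar u\chi\,m_0(u)\,\delta(1-z)$ and
\begin{equation}\label{rule2}
g_1=z\bar z\chi\,m_0(z),\qquad D_{11}=0,\qquad D_{10}=\beta\chi\,b_{p+2,q+1}.
\end{equation}

Applying Eqs.~(\ref{rule1}), (\ref{rule2}) and~(\ref{GT}) term by term to Eqs.~(\ref{5g})--(\ref{int}) gives the complete $R^2$ correction in every channel. No integration remains.

There is a simple check. The two parametrizations cover the same phase space, so $\int dz\,d\nu\,g_1=\int dz\,d\nu\,du\,\hat g_1$ for monomials without endpoint singularities. For $m=s_{13}/s_{12}$, $s_{a2}/s_{12}$ and $s_{a3}/s_{12}$, both sides equal $-1/72$, $1/144$ and $-1/72$, respectively.

\subsection{Cone algorithms and pseudorapidity}\label{cone}

In a cone algorithm that merges overlapping cones~\cite{siscone}, the pair forms one jet if $|\xi_1|,|\xi_2|<R$, measured from the common axis. The cubic term of $\ell_u$ changes $|\xi_i|^2$ by a multiple of $\eta^4-\phi^4=\rho^4\cos2\psi$. At order $R^2$ this multiplies only the leading integrand, which is independent of $\psi$, so it averages to zero. The merging condition may thus be taken as
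\[
\rho^2<R^2\,\Omega(u),\qquad \Omega(u)=1/\max(u,\bar u)^2 .
\]

In the merged term this only changes the upper limit of the $\rho$ integral. In the single-parton term, Eq.~(\ref{k2}) gives $\log(u/\bar u)=\log(z/\bar z)+\log d$. We expand the step function in $\log d$, as a distribution in $z$. For $n_{12}=-1$ and to order $\rho^2$,
\[
\langle\Gs\log d\rangle=m_0(\tau L+\bar z\chi)\rho^2,\qquad \tfrac12\langle\Gs\log^2d\rangle=\tfrac14m_0\tau^2\rho^2 .
\]
Note that $g_0=m_0$ for $n_{12}=-1$, and $g_0=0$ otherwise. With primes denoting $z\bar z\,d/dz$, each monomial gives
\begin{align}
\frac{4s}{\alpha_s^3}\,\frac{d\hat\sigma^{\rm cone}-d\hat\sigma^{k_t}}{dz\,d\nu}={}&\int_0^1du\,u\,\Big[g_0(u)\log\Omega(u)\,\delta(1-z)+R^2\big(\Omega(u)-1\big)\hat g_1\Big]\nonumber\\
&-g_0\log\Omega-R^2\Big[(\Omega-1)g_1+g_0(\tau L+\bar z\chi)\,\Omega'+\tfrac14g_0\tau^2\,\Omega''\Big]+{\cal O}(R^4).\label{conediff}
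\end{align}
The functions in the second line are evaluated at $z$, and $\Omega''$ includes the delta function from the kink at $z=1/2$.

References~\cite{jsv,mv} use a cone prescription in which $d\hat\sigma_{j(k)}$ is the same as for $k_t$-type jets. The distinction is discussed in Ref.~\cite{cn}. For that prescription one keeps only the first line of Eq.~(\ref{conediff}). For a quark jet, its $R$-independent term is $\alpha_s/2\pi$ times the Born term times
\[
\int_0^1du\,P_{qq}(u)\log\Omega(u)=C_F\left(\frac{\pi^2}3-3+3\log2\right).
\]
This equals $(I^{k_t}_{qq}-I^{\rm cone}_{qq})/\varepsilon$ of Ref.~\cite{mv}, as it should.

Beyond the NJA, the pseudorapidity of the jet differs from its rapidity: $\eta_J=y+\frac12M^2\tanh y+\dots$ For $k_t$-type jets, inserting this shift into the merged term shows that the distribution in $\eta_J$ contains the additional $R^2$ term
\begin{equation}
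-\frac{\alpha_sR^2}{4\pi}\sum_ca_c\,\frac{\partial}{\partial\eta_J}\left[\tanh\eta_J\,\frac{d^2\sigma_c^{\rm LO}}{dp_T^2\,d\eta_J}\right],
\end{equation}
with $a_c$ given in Eq.~(\ref{D11}) below.

\section{Phenomenological Consequences}\label{pheno}

We now examine the $R^2$ term for $k_t$-type jets. The discussion is analytical and at parton level.

\subsection{Unpolarized collisions}

Steeply falling parton distributions emphasize $z\to1$, or large $N$. In this limit
\begin{equation}\label{largeN}
\int_0^1dz\,z^N\C_1=-N\,D_{11}+H_N\,\Gamma_1+D_{10}+{\cal O}(1/N).
\end{equation}
The two growing terms have a universal form. In the collinear limit $s_{12}\M\to2P_{jc}(u)B_c$, where $P_{jc}$ are the LO splitting functions. Equation~(\ref{ghat}) then gives, with $a_c=\sum_j\int_0^1du\,u^2\bar u\,P_{jc}(u)$,
\begin{equation}\label{D11}
D_{11}=\frac{1+\tau^2}2\sum_ca_cB_c,\qquad a_q=\frac34C_F,\qquad a_g=\frac7{10}C_A+\frac{n_f}{20}.
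\end{equation}
The $a_c$ are the known coefficients of the mean squared jet mass~\cite{salam}. This term reflects the extra energy needed to produce a massive jet at given $p_T$ and $y$.

For the second term we use the soft-gluon formula in color-operator notation~\cite{cs}. It gives $\Res=4\rho^2\big|\sum_i\mathbf T_i\,\partial_\omega\log s_{i2}\big|^2$, evaluated between Born amplitudes, with the derivative taken at fixed $k_2$. For $i=a,b,1,3$ the derivatives are $-\frac12$, $\frac12$, $\frac12\coth\frac\omega2$ and $E_\tau'/E_\tau$. Hence
\begin{equation}\label{G1}
\Gamma_1=\sum_c\big\langle{\rm Born}_c\big|\,(\mathbf T_a-\mathbf T_b-\tau\mathbf T_3)^2\,\big|{\rm Born}_c\big\rangle ,
\end{equation}
where the states have squared norm $B_c$.

Both $D_{11}$ and $\Gamma_1$ are nonnegative. The two growing terms in Eq.~(\ref{largeN}) therefore oppose each other in every unpolarized channel. At very large $N$ the first dominates. The relative error of the NJA is then governed by $\alpha_sNR^2$, so the approximation is not uniform near threshold.

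As a complete example we take $gg\to ggg$ with $N_c=3$. Upper signs refer to the spin-averaged case and lower signs to the polarized one. Let $\nu_4=\nu^4+\bar\nu^4=1-4\chi+2\chi^2$ and $h_\pm=1\pm\nu_4$. The Born term is $B_g=\frac94h_\pm(1-\chi)/\chi^2$.

Six of the cycles in Eq.~(\ref{5g}) contain $1/s_{12}$. Three of them are
\[
\begin{array}{c|cccccc}
\text{cycle}&\ \chi^2\beta\ &L&\ r\ &\ \lambda_1\ &\ \lambda_2\ &\Theta\\\hline
(1\,2\,a\,3\,b)&1&\frac12+\bar z\tau&-2&1&-1&3+\tau^2\\
(1\,2\,a\,b\,3)&\nu^2&\frac12+\bar z\nu&-2&\tau&-1&8\chi+4\nu^2\\
(1\,2\,3\,b\,a)&\nu^2&-\frac\tau2+\bar z\nu&0&-1&\tau&8\chi+4\nu^2
\end{array}
\]
The other three follow from $\nu\leftrightarrow\bar\nu$, with a change of sign of $L$ and $\lambda_i$. The six cycles without the pole have $\sum z\bar z\chi\,m_0=2(1-\chi)^2/(z\bar z\chi^2)$.

Each numerator $s_{ij}^4$ shifts $L$, $r$, $\lambda_i$ and $\Theta$ additively. The sums over cycles ($W_k$) and over numerators ($A_k$) therefore separate, and Eqs.~(\ref{rule1}) and~(\ref{rule2}) give
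\begin{equation}\label{ggg1}
g_1=\frac{27}{8z\bar z\chi^2}\,\big(A_0W_2+2A_1W_1+A_2W_0\big),
\end{equation}
where
\begin{align*}
W_0&=4(1-\chi),\qquad W_1=\tau\big[\chi+2\bar z(2-\chi)\big],\\
W_2&=3-6\chi+4\chi^2+8\bar z\chi(1-\chi)+4\bar z^2(1-4\chi+\chi^2),\\
A_0&=2h_\pm(1-z\bar z)^2,\qquad A_1=\pm4\tau\chi(1-\chi)(\bar z+\bar z^4),\\
A_2&=-4\chi z^4\bar z\pm\big[16\chi^2(1-2\chi)(\bar z^2+\bar z^4)-4\chi\nu_4\,\bar z(1+\bar z^4)\big].
\end{align*}
In the same way, with $t=u\bar u$, the coefficient of $\delta(1-z)$ in $\hat g_1$ is
\begin{align*}
\frac{27}{8\chi^2}\Big\{&2h_\pm\frac{(1-t)^2}{t}\big[3-6\chi+4\chi^2+t(4-6\chi-8\chi^2)\big]-4(1-t)(1-4t)\chi\tau^2\big[1\pm(1-2\chi)\big]\\
&+4(1-\chi)\big[4t(1-2t)(\tau^2\pm\nu_4)-(1-4t+2t^2)(1\pm\tau^2\nu_4)\mp4\chi^2(1-2\chi)\big]\Big\}.
\end{align*}
We integrate this as in Eq.~(\ref{Dnk}), whose last term adds $27h_\pm\tau^2/(4\chi)$. In the spin-averaged case the result is
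\begin{equation}\label{ggD}
D_{10}=\frac{9(1-\chi)}{40\chi^2}\,\big(964\chi^3-1132\chi^2+327\chi-81\big).
\end{equation}

At $\nu=1/2$, Eq.~(\ref{ggg1}) gives $g_1/B_g=7/\bar z-7+{\cal O}(\bar z)$ for either sign. The $R^2$ correction to the $N$th moment, relative to the Born term, is then
\begin{equation}\label{num}
\frac{\alpha_sR^2}{4\pi}\left[-\frac{21}{20}N+7H_N-\frac{293}{60}+\frac7N+{\cal O}(N^{-2})\right].
\end{equation}
At $N=10$ the terms shown add up to about $6$, although $7H_N$ alone exceeds $20$. Their sum changes sign near $N=20$. This suggests that the accuracy of the NJA observed in Ref.~\cite{mv} is partly due to a cancellation between soft radiation collected by the jet and the effect of the jet mass.

\subsection{Longitudinally polarized collisions}

Equation~(\ref{D11}) holds with $B_c\to\Delta B_c$. The term linear in $N$ thus cancels in the spin asymmetry of each Born subprocess.

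In Eqs.~(\ref{5g})--(\ref{4q}), all dependence on helicity sits in one overall factor, which reduces to its Born counterpart in the soft limit. For each of the corresponding Born subprocesses, therefore,
\begin{equation}
\Delta\Gamma_n/\Delta B_c=\Gamma_n/B_c\qquad\text{for all }n .
\end{equation}
The threshold logarithms of the power corrections cancel in these asymmetries at every order in $R$. The argument does not cover subprocesses with four quarks or antiquarks of the same flavor, where several helicity factors are added.

For $gg\to ggg$ the lower signs above give
\begin{equation}\label{ggDpol}
\Delta D_{10}=\frac{9}{40\chi}\,\big(964\chi^3-2096\chi^2+999\chi-258\big).
\end{equation}
At $\nu=1/2$, the only change in Eq.~(\ref{num}) is $293/60\to1987/420$. The $R^2$ term shifts the ratio $\hat a_{LL}$ of polarized and spin-averaged moments by
\begin{equation}
\frac{\delta\hat a_{LL}}{\hat a_{LL}}=\frac{\alpha_sR^2}{4\pi}\left[\frac{16}{105}+{\cal O}(N^{-2})\right].
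\end{equation}
This is far smaller than the individual terms in Eq.~(\ref{num}). It is in line with the weak dependence of $A_{LL}$ on the jet definition found within the NJA in Ref.~\cite{mv}. The hadronic asymmetry is also affected by changes in the relative weights of the subprocesses, which this partonic comparison does not include.

\section{Conclusions}\label{sum}

We have extended the analytical NLO cross sections for single-inclusive jet production from the narrow jet approximation to all orders in the jet radius. For $k_t$-type algorithms, Eqs.~(\ref{gn}), (\ref{GT}) and~(\ref{Dnk}) determine every power correction in every spin-averaged and polarized channel. The corrections contain no logarithms of $R$, their coefficient functions are rational, and their sum converges in moment space for $R<\pi/2$. Equations~(\ref{rule1}) and~(\ref{rule2}) give the $R^2$ term in closed form, and Eq.~(\ref{conediff}) extends it to cone algorithms.

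These expressions can be added to existing NJA calculations, and they supply the finite-$R$ terms needed to match small-$R$ and threshold resummations to NLO. We have not convolved them with parton distributions or compared them with Monte-Carlo programs. The corresponding power corrections at NNLO are still available only numerically.

\end{document}
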